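# The thresholds of the Erdős–Gyárfás function with respect to Gallai-colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ that has no rainbow triangle and gives every $K_p$ at least $q$ colors. For every $j\ge1$ and $p>3\cdot2^{j-1}$, we show that $g(n,p,q)=\Omega(n^{1/j})$ if and only if $q\ge\lceil p/2^j\rceil+j$. At this threshold $g=n^{1/j+o(1)}$, and $g=\Theta(n^{1/j})$ when $p>4^j$. Below it $g=O(n^{1/(j+1/2)})$, where the constant $1/2$ is best possible. In particular, $g$ is linear exactly when $q\ge\lceil p/2\rceil+1$ and logarithmic exactly when $q\le\lceil\log_2p\rceil$. This settles the threshold problems of Li, Broersma and Wang. We also prove their conjecture that $g(n,p,p-c)=n-c$ for large $p$, in the optimal range $p\ge4c$.

## 1 Introduction

A *$(p,q)$-coloring* of $K_n$ is an edge-coloring in which any $p$ vertices span at least $q$ colors. The least number of colors in such a coloring is the Erdős–Gyárfás function $f(n,p,q)$. A central problem is to locate, for fixed $p$, the values of $q$ at which its growth changes. Erdős and Gyárfás [5] found the linear and quadratic thresholds, and Conlon, Fox, Lee and Sudakov [4] found the polynomial one.

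A *Gallai-coloring* is an edge-coloring of a complete graph in which no triangle has three colors. Li, Broersma and Wang [12] introduced $g(n,p,q)$, the least number of colors in a Gallai-$(p,q)$-coloring of $K_n$. A Gallai-colored $K_p$ has at most $p-1$ colors [6], so we take $2\le q\le p-1$. Throughout, all parameters other than the numbers of vertices and colors are fixed, and implied constants may depend on them.

**Theorem 1.1** ([12]).

1. $g(n,p,p-1)=n-1$ for $n\ge p\ge4$, and $g(n,p,p-2)=n-2$ for $n\ge p\ge8$.
2. $g(n,p,\lfloor\sqrt{p-1}\rfloor)=O(n^{1/2})$ for $p\ge17$.
3. $g(n,p,q)=\Theta(\log n)$ for $2\le q\le\lfloor\log_2(p-1)\rfloor+1=\lceil\log_2p\rceil$.

The authors of [12] asked for the thresholds for linear, polynomial and logarithmic growth. They also conjectured that $g(n,p,p-c)=n-c$ whenever $p$ is large in terms of $c$. The inverse of $g$ is known as a weakened Gallai–Ramsey number [2]. Recent work on it for cliques concerns two-colored cliques; see [1, 3] and the references in [1]. Fox, Grinshpun and Pach [7] treated the different regime in which the number of colors is fixed and $p$ grows. To our knowledge, the threshold problems and the conjecture have remained open.

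Our results are expressed through the numbers
$$q_j=\lceil p/2^j\rceil+j\qquad(j\ge0).$$
We have $q_j\le q_{j-1}$ when $p>2^{j-1}$, with strict inequality exactly when $p>3\cdot2^{j-1}$. The main theorem shows that every strict decrease gives a threshold.

**Theorem 1.2.** *Let $j\ge1$ and $p>3\cdot2^{j-1}$.*

1. *If $q\ge q_j$, then $g(n,p,q)=\Omega(n^{1/j})$.*
2. *If $q<q_j$, then $g(n,p,q)=O(n^{1/(j+1/2)})$.*
3. *$g(n,p,q_j)=O(n^{1/j}\log^3n)$. If $p>4^j$ or $2^j\mid p$, then $g(n,p,q_j)=\Theta(n^{1/j})$.*

For example, $g(n,32,q)$ has order $n$, $n^{1/2}$, $n^{1/3}$, $n^{1/4}$ and $\log n$ for $q=17,10,7,6$ and $5$, respectively.

The largest admissible $j$ has $q_j=\lceil\log_2p\rceil+1$. Applying Theorem 1.2 with this $j$ and with $j=1$, and using Theorem 1.1, we obtain the thresholds asked for in [12].

**Corollary 1.3.** *Let $p\ge4$.*

1. *$g(n,p,q)=\Theta(n)$ if $q\ge\lceil p/2\rceil+1$, and $g(n,p,q)=O(n^{2/3})$ otherwise.*
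2. *$g(n,p,q)=\Theta(\log n)$ if $q\le\lceil\log_2p\rceil$, and $g(n,p,q)=n^{\Omega(1)}$ otherwise.*

Every $q$ outside the linear and logarithmic ranges satisfies $q_{j+1}\le q<q_j$ for a unique $j\ge1$. Its position in this interval is measured by
$$\gamma=\frac{2^j(q-j)}p-\frac12\in\Big(0,\frac12\Big).$$

**Theorem 1.4.** *If $j\ge1$ and $q_{j+1}\le q<q_j$, then*
$$\Omega\big(n^{1/(j+1)}\big)\le g(n,p,q)\le O\big(n^{1/(j+1-\gamma)}\big).$$

In particular, for $q=\lfloor\sqrt{p-1}\rfloor$ the exponent of $n$ is $(2+o(1))/\log_2p$ as $p\to\infty$, compared with the bound $1/2$ in Theorem 1.1.

When $p/2^j$ is large, the upper bound in Theorem 1.4 is nearly sharp. For $0<y<1/2$, put
$$\varphi(y)=\max\Big\{\frac{6y-1}4,\ \frac1{2\lceil1/(2y)\rceil}\Big\}.$$

**Theorem 1.5.** *For $0<y<1/2$ and $\varepsilon>0$ there is a constant $K$ such that the following holds. If $j\ge1$, $p\ge2^jK$, $q_{j+1}\le q<q_j$ and $\gamma\ge y+\varepsilon$, then*
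$$g(n,p,q)=\Omega\big(n^{1/(j+1-\varphi(y))}\big).$$

Since $\varphi(y)\ge y-1/12$, the denominator $j+1-\gamma$ in Theorem 1.4 is correct to within $1/12+o(1)$ as $p/2^j\to\infty$. It is asymptotically exact when $\gamma$ is just above one of $1/4,1/6,1/8,\dots$, and when $\gamma\to1/2$. The last case, with $q=q_j-1$, shows that the constant $1/2$ in Theorem 1.2(2) cannot be increased for any $j$.

Finally, we prove the conjecture of [12] and find its exact range.

**Theorem 1.6.** *Let $c\ge1$ and $n\ge p\ge c+2$. If $p\ge4c$, then $g(n,p,p-c)=n-c$. If $p<4c$, then $g(n,p,p-c)\le3\lceil n/4\rceil-1$.*

Section 2 collects terminology and tools. Section 3 gives a recursion for lower bounds and a random construction for upper bounds. Theorems 1.2 and 1.4 are proved in Section 4, Theorem 1.5 in Section 5, and Theorem 1.6 in Section 6. Section 7 describes what remains open.

## 2 Preliminaries

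For a vertex set $S$, let $C(S)$ be the set of colors on the edges inside $S$. Let $N(k,p,q)$ be the largest $n$ for which $K_n$ has a Gallai-$(p,q)$-coloring with colors from $[k]$; the condition on $p$-sets is vacuous when $n<p$. Thus $g(n,p,q)\le k$ if and only if $n\le N(k,p,q)$. In the notation of [12], $N(k,p,q)=g^k_{q-1}(p)-1$.

**Theorem 2.1** ([8, 9]). *Every Gallai-colored complete graph on at least two vertices has a partition into at least two nonempty parts such that any two parts are joined in a single color, and at most two colors occur between the parts.*

This is called a *Gallai-partition*. One of the colors between the parts joins every part to some other part: if a part misses one color, it is joined to all other parts in the second. In a $(p,3)$-coloring, a Gallai-partition has at most $p-1$ parts.

**Lemma 2.2** (see [12]). *In a Gallai-coloring, adding a vertex to a set $S$ adds at most one color to $C(S)$. Hence $|C(S)|\le|S|-1$ for nonempty $S$.*

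*Proof.* Two distinct new colors on edges $vx$ and $vy$ would form a rainbow triangle with the old color on $xy$. ∎

A *module* of $G$ is a nonempty set $M$ such that each vertex outside $M$ is joined to $M$ in a single color. The parts of a Gallai-partition are modules. If $M$ is a module of $G$, so is every module of $G[M]$. All edges between two disjoint modules have the same color.

A family of disjoint nonempty vertex sets is *separated* if, whenever $S_1,\dots,S_a$ are nonempty subsets of distinct members,
$$\Big|C\Big(\bigcup_iS_i\Big)\setminus\bigcup_iC(S_i)\Big|\le a-1.$$
Replacing each member by a separated family of its subsets preserves this property. Indeed, if the chosen sets lie in $s$ original members, with $a_i$ of them in the $i$th, the left side is at most $(s-1)+\sum_i(a_i-1)=a-1$.

**Lemma 2.3.** *For every integer $L\ge2$, a Gallai-$(p,3)$-coloring of $K_n$ has a separated family of at least $(n-L+1)/(pL)$ sets of size $L$.*

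*Proof.* While at least $L$ vertices remain, remove a smallest module of the remaining graph having at least $L$ vertices. The parts of a Gallai-partition of this module have size less than $L$, so it has fewer than $pL$ vertices. We therefore remove at least $(n-L+1)/(pL)$ sets.

Let $S_1,\dots,S_a$ be nonempty subsets of distinct removed sets, listed in order of removal. Put $U=S_2\cup\dots\cup S_a$ and fix $v\in S_1$. Every color between $S_1$ and $U$ occurs between $v$ and $U$. By Lemma 2.2, at most one of these colors is outside $C(U)$. Induction on $a$ shows that the family is separated. Finally, shrink each member to size $L$. ∎

The following theorem of Janzer, Sudakov and Tomon is needed only for Theorem 1.5.

**Theorem 2.4** ([10]). *For all real $s>2$ and $\varepsilon>0$ there is a positive integer $t$ such that, for large $k$, every $k$-vertex graph with average degree at least $k^{1-2/s+\varepsilon}$ has a nonempty subgraph on at most $t$ vertices with average degree at least $s$.*

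## 3 General lower and upper bounds

Erdős and Gyárfás [5] bounded $f$ from below by passing from $(p,q)$ to $(p-1,q-1)$ inside a monochromatic neighborhood. For Gallai-colorings we can halve $p$ at essentially the same cost.

**Lemma 3.1.** *Consider a Gallai-$(p,3)$-coloring of $K_n$, where $p\ge3$ and $n\ge2$. For a color $c$, let $z(c)$ be the largest number of disjoint modules that each contain an edge of color $c$. Then $\sum_cz(c)\ge n/p^2$.*

*Proof.* Take Gallai-partitions recursively to obtain a rooted tree of modules whose leaves are the single vertices. Each internal node has at most $p-1$ children, so there are at least $(n-1)/(p-2)$ internal nodes. Label each with a color that joins every one of its children to another child.

Suppose that $M_1\supsetneq\dots\supsetneq M_s$ all have label $c$, and fix $v\in M_s$. Choose $v_i$ in a child of $M_i$ that is joined in color $c$ to the child containing $v$. Then $\{v,v_1,\dots,v_s\}$ is monochromatic, so $s\le p-2$.

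The minimal nodes with label $c$ are disjoint, so there are at most $z(c)$ of them. Hence at most $(p-2)z(c)$ nodes have label $c$. It follows that $n\le1+(p-2)^2\sum_cz(c)\le p^2\sum_cz(c)$. ∎

**Lemma 3.2.** *For $p,q\ge3$ we have $N(k,p,q)\le p^2k\,N(k,\lceil p/2\rceil,q-1)$.*

*Proof.* Consider a Gallai-$(p,q)$-coloring of $K_n$ with at most $k$ colors, where $n\ge2$. By Lemma 3.1, there are at least $n/(p^2k)$ edges $v_iv_i'$ of one color that lie in disjoint modules. Suppose that $\lceil p/2\rceil$ of the vertices $v_i$ span at most $q-2$ colors. Adding the corresponding vertices $v_i'$ gives at least $p$ vertices with at most $q-1$ colors, which is impossible. So the vertices $v_i$ induce a $(\lceil p/2\rceil,q-1)$-coloring. ∎

Our upper bounds in Theorems 1.2 and 1.4 come from the deletion method, applied to the following coloring.

**Construction.** Fix an integer $r\ge1$ and a real $0<x\le1$. Let $k=2^h$ be large, and let $H$ be a positive integer with $2^H\le k^{r-1+x}$. Take $k$ complete binary trees of height $H$, with leaves at level $0$ and roots at level $H$. Their $k2^H$ leaves are the vertices of our graph.

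Let $\|i\|$ be the distance from $i$ to the nearest multiple of $h$. Give the levels $i=1,\dots,H$ disjoint palettes of sizes
$$k_i=\Big\lceil\frac{k}{(1+\|i\|)^2}\Big\rceil.$$
Color each internal node independently and uniformly from the palette of its level. An edge between two leaves of one tree gets the color of their lowest common ancestor. For $s<s'$, all edges between the $s$th and $s'$th trees get a new color $c_s$.

This is a Gallai-coloring. Each value of $\|i\|$ occurs at most $2r$ times, so $O(k)$ colors are used.

Let $S$ be a nonempty set of leaves. A node is *branching* if it is the lowest common ancestor of two distinct leaves of $S$. Its *rank* is the largest number of branching nodes on a downward path starting at it. In each tree $B$ that meets $S$, the branching nodes and the leaves of $S$ form a binary tree, called the *trace* of $S$ in $B$. The rank of a trace is the rank of its root, or $0$ for a single leaf.

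Let $a$ be the number of trees meeting $S$, and let $b$ be the number of colors on branching nodes. We use three facts.

* **(F1)** $|C(S)|=a-1+b$.
* **(F2)** For $i\ge1$, a trace with $m$ nodes of rank at least $i$ has at most $2^{i-1}(m+1)$ leaves. Indeed, removing those nodes leaves $m+1$ subtrees of rank less than $i$.
* **(F3)** If $|S|=p$ and the largest rank of a trace is $i$, then $|C(S)|\ge q_i-1$. Indeed, $a\ge\lceil p/2^i\rceil$, and $b\ge i$ because the palettes are disjoint.

Let $m_B$ be the number of branching nodes in $B$ of rank at least $r$, and let $\ell_B$ be the number of rank exactly $r$. No node of rank $r$ is an ancestor of another, and their pairwise lowest common ancestors have larger rank. Hence $\ell_B\le(m_B+1)/2$.

**Lemma 3.3.** *One can delete a set of leaves of expected size $o(k2^H)$ so that the following holds. For every set $S$ of at most $p$ remaining leaves and every nonempty family $\mathcal B$ of trees with $m_B\ge1$,*
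$$b\ge r+x+\sum_{B\in\mathcal B}(m_B-1-x\ell_B).\tag{1}$$

*Proof.* Consider positive integers $s,\ell,m,b\le p$ with
$$b<r+x+m-s-x\ell.\tag{2}$$
A *witness* with these parameters is a pair $(Y,Z)$ such that:

* $Y$ is a set of $\ell$ leaves meeting exactly $s$ trees;
* $Z$ is a set of $m+(r-1)\ell$ internal nodes, each an ancestor of a leaf in $Y$;
* $Z$ receives at most $b$ colors.

Delete every leaf that belongs to the set $Y$ of a witness.

Fix a leaf $v$ and the parameters. There are at most $k^{s-1+(r-1+x)(\ell-1)}h^{O(1)}$ choices of $(Y,Z)$ with $v\in Y$. By (2), $b<|Z|$. Every palette has at least $k/(1+h)^2$ colors, so $Z$ receives at most $b$ colors with probability at most $k^{b-|Z|}h^{O(1)}$. The product of these bounds is
$$k^{\,b-(r+x+m-s-x\ell)}h^{O(1)}=o(1).$$
There are finitely many choices of parameters, so $v$ is deleted with probability $o(1)$.

Now suppose that $S$ and $\mathcal B$ violate (1). From each node of rank $r$ in these trees, follow a downward path with $r$ branching nodes to a leaf of $S$. These paths are disjoint. Let $Y$ consist of their leaves. Let $Z$ consist of their branching nodes together with all nodes of rank greater than $r$ in the trees of $\mathcal B$. Then $(Y,Z)$ is a witness with $s=|\mathcal B|$, $m=\sum_{\mathcal B}m_B$ and $\ell=\sum_{\mathcal B}\ell_B$. Thus $S$ contains a deleted leaf. ∎

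**Proposition 3.4.** *Let $j\ge1$, $p>2^j$ and $1/2\le x\le1$. If $q<q_j$ and $q-j\le(3-2x)p/2^{j+1}$, then $g(n,p,q)=O(n^{1/(j+x)})$.*

*Proof.* Use the construction with $r=j$ and $H=\lfloor(j-1+x)h\rfloor$. For some outcome, Lemma 3.3 retains at least half of the leaves, and hence at least $k^{j+x}/4$ of them. It suffices to show that every set $S$ of $p$ retained leaves spans at least $q$ colors.

If all traces have rank at most $j$, then $|C(S)|\ge q_j-1\ge q$ by (F3). Otherwise $\mathcal B=\{B:m_B\ge2\}$ is nonempty. Put $\lambda=(3-2x)/4$. We have:

* if $m_B\le1$, then $1\ge\lambda(m_B+1)$, since $x\ge1/2$;
* if $m_B=2$, then $m_B-x\ell_B=2-x\ge3\lambda$, since $x\ge1/2$;
* if $m_B\ge3$, then $m_B-x\ell_B\ge\frac34(m_B+1)-\frac x2(m_B+1)=\lambda(m_B+1)$.

Apply (F1), (1) and (F2), summing over the trees that meet $S$:
$$|C(S)|\ge j+x-1+\lambda\sum_B(m_B+1)\ge j+x-1+\frac{\lambda p}{2^{j-1}}>q-1.\qquad∎$$

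## 4 Proofs of Theorems 1.2 and 1.4

At a threshold we need one more deletion. Let $j\ge2$, and use the construction with
$$r=j-1,\qquad x=1,\qquad 2^H=\eta k^{j-1},$$
where $\eta\le1$ is a power of $2$. Say that an internal node *matches* a leaf $v$ if it has the same color as the ancestor of $v$ on its level.

A leaf $v$ is *bad* if some other tree contains a set of leaves whose trace has rank $j$ and whose branching nodes all match $v$. It is *very bad* if there is such a set of size $2^j$.

**Lemma 4.1.** *A given leaf is bad with probability $O(\eta h^{3j})$, and very bad with probability $O(\eta)$. The implied constants depend only on $j$.*

*Proof.* Condition on the colors in the tree containing the leaf $v$. Nodes of other trees then match $v$ independently, with probability $1/k_i$ on level $i$. If $v$ is bad, some leaf of another tree has $j$ matching ancestors. This has probability at most
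$$\eta k^jH^j\big((1+h)^2/k\big)^j=O(\eta h^{3j}).$$

A trace of rank $j$ with $2^j$ leaves is a copy of the complete binary tree $F$ of height $j$. Fix the level $i_w$ at which each internal node $w$ of $F$ is to appear, and put
$$\delta_w=i_w-(\operatorname{rank}(w)-1)h,\qquad\Delta=\max_w|\delta_w|.$$
Since $\|i_w\|\le\Delta$, a node on any of these levels matches with probability at most $(1+\Delta)^2/k$.

Choose $w$ with $|\delta_w|=\Delta$, and let $\rho$ be its rank. The number of choices for the image of $w$ is at most
$$k2^{H-i_w}=\eta k^{j-\rho+1}2^{-\delta_w}.$$
Each choice determines the images of all $j-\rho+1$ nodes on the path from $w$ to the root of $F$. If $\delta_w=\Delta$, a matching copy therefore exists with probability at most $\eta2^{-\Delta}(1+\Delta)^{2j}$.

If $\delta_w=-\Delta$, choose also the images of two fixed leaves of $F$, one below each child of $w$. There are at most $2^{2i_w}=k^{2(\rho-1)}2^{-2\Delta}$ choices, and each determines $2(\rho-1)$ further nodes that must match. So a matching copy exists with probability at most $\eta2^{-\Delta}(1+\Delta)^{4j}$.

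At most $(2\Delta+1)^{2^j}$ assignments of levels have a given value of $\Delta$. Thus $v$ is very bad with probability at most
$$\eta\sum_{\Delta\ge0}(2\Delta+1)^{2^j}(1+\Delta)^{4j}2^{-\Delta}=O(\eta).\qquad∎$$

**Proof of Theorem 1.2.** Put $t=\lceil p/2^j\rceil\ge2$, so that $q_j=t+j$.

(1) By Lemma 2.2, $N(k,t,t)=t-1$. Applying Lemma 3.2 $j$ times gives
$$N(k,p,q)\le N(k,p,q_j)\le(p^2k)^jN(k,t,t)\le p^{2j+1}k^j.$$

(2) If $q<q_j$, then $q-j<p/2^j$. Apply Proposition 3.4 with $x=1/2$.

(3) For $j=1$, use $g(n,p,q)\le n-1$. For $j\ge2$, use the construction of this section and delete the leaves specified by Lemma 3.3. In addition, do one of the following.

* **(a)** Take $\eta$ to be a sufficiently small power of $2$ of order $h^{-3j}$, and delete all bad leaves.
* **(b)** If $p>4^j$ or $2^j\mid p$, take $\eta$ to be a sufficiently small constant, and delete all very bad leaves.

By Lemmas 3.3 and 4.1, some outcome retains at least $\eta k^j/2$ leaves. Since there are $O(k)$ colors, both claimed upper bounds follow once we show that the result is a $(p,q_j)$-coloring.

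Suppose that a set $S$ of $p$ retained leaves has $|C(S)|<q_j$. By (F1), $a+b\le t+j$. Some trace has rank at least $j$, since otherwise (F3) gives $|C(S)|\ge q_{j-1}-1\ge q_j$.

Let $u_B=m_B-\ell_B$ be the number of branching nodes in $B$ of rank at least $j$, and put
$$E=\sum_{B:\,u_B\ge1}(u_B-1).$$
By (1), $b\ge j+E$. By (F2), $p\le2^ja+2^{j-1}E$, so $t\le a+\lceil E/2\rceil$. Therefore
$$a+j+E\le a+b\le t+j\le a+j+\lceil E/2\rceil.$$
This forces $E\in\{0,1\}$, $b=j+E$ and $a=t-E$.

Consequently some tree $B_0$ has $u_{B_0}=1+E$, and all other trees have $u_B\le1$. The trace in $B_0$ has rank $j+E$ and at most $2^{j-1}(2+E)$ leaves. Since its rank equals $b$, all $b$ colors of branching nodes occur on the ancestors of a single leaf $v\in S$ of $B_0$. The other $t-E-1$ traces have rank at most $j$, and all their branching nodes match $v$.

In case (a), $v$ is not bad, so these other traces have rank at most $j-1$. Hence
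$$p\le2^{j-1}(2+E)+2^{j-1}(t-E-1)=2^{j-1}(t+1).$$
For $t=2$ this contradicts $p>3\cdot2^{j-1}$. For $t\ge3$ it contradicts $p>2^j(t-1)$.

In case (b), $v$ is not very bad, so each of the other traces has at most $2^j-1$ leaves. Hence
$$p\le2^{j-1}(2+E)+(2^j-1)(t-E-1)\le2^jt-(t-1).$$
This is impossible if $2^j\mid p$. It is also impossible if $p>4^j$, since then $2^jt-p<2^j\le t-1$. ∎

**Proof of Theorem 1.4.** As $q_{j+1}<q_j$, we have $p>3\cdot2^j$. The lower bound is Theorem 1.2(1) with $j+1$ in place of $j$. The upper bound is Proposition 3.4 with $x=1-\gamma$, for which $(3-2x)p/2^{j+1}=q-j$. ∎

## 5 Proof of Theorem 1.5

Lemma 3.2 will reduce the theorem to the case $j=1$. There, the two terms in $\varphi$ arise from separated families of triples and of quadruples.

**Lemma 5.1.** *Let $\beta,\varepsilon>0$ with $\beta+\varepsilon<1$. There is a constant $K_0=K_0(\beta,\varepsilon)$ such that $q\ge(1+\beta+\varepsilon)p/3+K_0$ implies $N(k,p,q)=O(k^{2-\beta})$.*

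*Proof.* Take $t$ from Theorem 2.4 with $s=2/(\beta+\varepsilon)$. Put $K_0=t+2$ and $u=\lceil p/3\rceil$. Consider a Gallai-$(p,q)$-coloring of $K_n$ with colors from $[k]$, where $k$ is large.

Lemma 2.3 gives a separated family of at least $(n-2)/(3p)$ triples. Assign to each triple a pair of colors containing all its colors. No pair is assigned to $u$ triples, since these would span at most $u+1<q$ colors. So the assigned pairs form a graph on $[k]$ with at least $(n-2)/(3pu)$ edges.

Suppose that this graph has at least $k^{2-\beta}+u$ edges. Use Theorem 2.4 to extract edge-disjoint subgraphs until they have at least $u$ edges in total. Together they have at most $(\beta+\varepsilon)u+t$ vertices. The triples corresponding to $u$ of their edges cover at least $p$ vertices and span at most
$$(\beta+\varepsilon)u+t+u-1<q$$
colors, a contradiction. Hence $n=O(k^{2-\beta})$. ∎

**Lemma 5.2.** *Let $T\ge1$ be an integer and $u=\lceil p/4\rceil$. If $q\ge u+\lceil u/T\rceil+2T$, then $N(k,p,q)=O(k^{2-1/(2T)})$.*

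*Proof.* Let $G$ be a Gallai-$(p,q)$-coloring of $K_n$ with colors from $[k]$, where $k\ge2$. Put
$$L=\Big\lfloor\frac n{p(2Tu+2)k}\Big\rfloor,\qquad D=\lceil2uk^{1-1/T}\rceil.$$
We may assume that $L\ge4p^2$, since otherwise $n=O(k)$. By Lemma 2.3, there is a separated family of at least $(2Tu+1)k$ sets of size $L$, which we call *blocks*.

For a pair $P$ of colors, a *$P$-set* is a set $S$ of four vertices with $C(S)\subseteq P\cup\{c\}$ for some color $c$. Fix such a $c$ and call it the *label* of the $P$-set. Let $\nu_B(P)$ be the largest size of a separated family of $P$-sets inside a block $B$.

**Claim 5.3.** *There is a family $\mathcal B$ of at least $k$ blocks such that $\sum_{B\in\mathcal B}\nu_B(P)<uD$ for every pair $P$.*

*Proof.* We discard blocks in rounds. If some $P$ has $\sum_B\nu_B(P)\ge uD$ over the remaining blocks, select $uD$ of the $P$-sets counted by this sum and discard the blocks containing them. The sets selected in all rounds together form a separated family.

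In one round, no $u$ selected sets have the same label, since they would span at most $u+2<q$ colors. So we can record $D$ distinct labels for each round.

Suppose that $m=\lceil2Tk/D\rceil$ rounds take place. We count as in the Kővári–Sós–Turán theorem [11]. Let $d_c$ be the number of these rounds that record color $c$. The average of the $d_c$ is $mD/k\ge2T$. By convexity,
$$\sum_cd_c(d_c-1)\cdots(d_c-T+1)\ge\sum_c\max\{d_c-T,0\}^T\ge k\Big(\frac{mD}{2k}\Big)^T\ge um^T.$$
Thus some $T$ distinct rounds share at least $u$ labels. From these rounds we can choose $u$ sets using only $\lceil u/T\rceil$ labels. They cover at least $p$ vertices and span at most $2T+\lceil u/T\rceil+u-1<q$ colors, a contradiction.

Hence at most $(m-1)uD<2Tuk$ blocks are discarded. ∎

**Claim 5.4.** *Every block $B$ satisfies $\sum_P\nu_B(P)=\Omega(\min\{L^2,kL\})$.*

*Proof.* Four vertices span at most three colors, so any four vertices containing edges of both colors in $P$ form a $P$-set. Hence $\nu_B(P)\ge1$ whenever $P\subseteq C(B)$. This proves the claim if $|C(B)|\ge L/(2p^2)$.

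Otherwise, Lemma 3.1 applied to $G[B]$ gives $\sum_{c\in C(B)}(z(c)-1)\ge L/(2p^2)$. For $c\in C(B)$, take $z(c)$ edges $v_iv_i'$ of color $c$ in disjoint modules of $G[B]$. By Lemma 2.3, the vertices $v_i$ contain a separated family of at least $(z(c)-1)/(2p)$ pairs. Extend each pair by its two partners $v_i'$. The resulting family is separated, because $v_i$ and $v_i'$ are joined in the same colors to all other chosen vertices.

These quadruples are $P$-sets for each of the $k-1$ pairs $P$ containing $c$. Summing over $c$ counts each $P$ at most twice, so $\sum_P\nu_B(P)\ge(k-1)L/(8p^3)$. ∎

Summing $\nu_B(P)$ over all $B\in\mathcal B$ and all $P$, the two claims give
$$k\min\{L^2,kL\}=O(k^2D)=O(k^{3-1/T}).$$
Thus $L=O(k^{1-1/(2T)})$, and $n=O(kL)=O(k^{2-1/(2T)})$. ∎

**Proof of Theorem 1.5.** Put $p'=\lceil p/2^{j-1}\rceil$ and $q'=q-j+1$. By Lemma 3.2,
$$N(k,p,q)=O\big(k^{j-1}N(k,p',q')\big).$$
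The definition of $\gamma$ gives
$$q'\ge\frac{(1+2\gamma)p'}4\ge\frac{(1+2y)p'}4+\frac{\varepsilon p'}2.$$
Choose $K$, and hence $p'$, large in terms of $y$ and $\varepsilon$. Then Lemma 5.2 applies to $(p',q')$ with $T=\lceil1/(2y)\rceil$, since $1/T\le2y$. If $\beta=(6y-1)/4$ is positive, Lemma 5.1 also applies, since $(1+\beta)/3=(1+2y)/4$ and $\beta+\varepsilon\le y+\varepsilon<1$. Therefore $N(k,p',q')=O(k^{2-\varphi(y)})$, and so $N(k,p,q)=O(k^{j+1-\varphi(y)})$. ∎

## 6 Proof of Theorem 1.6

For a nonempty set $S$ in a Gallai-coloring, put $d(S)=|S|-1-|C(S)|$, and let $d(\emptyset)=0$. By Lemma 2.2, adding a vertex increases $d$ by $0$ or $1$.

**Lemma 6.1.** *Let $G$ be a Gallai-colored complete graph. If $d(S)<d(V(G))$, there is a set $W\supseteq S$ with $|W\setminus S|\le4$ and $d(W)>d(S)$.*

*Proof.* Let $W\supseteq S$ be minimal with $d(W)>d(S)$. Put $X=W\setminus S$, and suppose that $|X|\ge5$. For every $Y\subseteq X$ with $1\le|Y|\le3$, minimality gives $d(W\setminus Y)=d(S)=d(W)-1$. So deleting $Y$ from $W$ removes exactly $|Y|-1$ colors.

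For distinct $x,y\in X$, let $c'(xy)$ be the unique color removed by deleting $\{x,y\}$. Deleting a triple removes only two colors, so $c'$ is a Gallai-coloring on $X$. By the remark after Theorem 2.1, some color $i$ of $c'$ is incident with every vertex of $X$.

Let $\mathcal F$ consist of the sets $e\cap X$, where $e$ ranges over the edges of $G[W]$ whose original color is $i$. Every pair $xy$ with $c'(xy)=i$ meets all members of $\mathcal F$, whereas no single vertex does.

If $\mathcal F$ has two disjoint members, all such pairs lie in their union, which has at most four vertices. Otherwise $\mathcal F$ is an intersecting family of sets of size at most two with no common vertex. It then consists of the edges of a triangle, and all such pairs lie in that triangle. In both cases color $i$ of $c'$ misses a vertex of $X$, a contradiction. ∎

**Proof of Theorem 1.6.** Color the edge $v_iv_{i'}$, where $i<i'$, with $\min\{i,n-c\}$, as in [12]. This Gallai-coloring has $d(V)=c-1$, so every $p$-set spans at least $p-c$ colors. Thus $g(n,p,p-c)\le n-c$.

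Let $p\ge4c$. A Gallai-coloring of $K_n$ with fewer than $n-c$ colors has $d(V)\ge c$. Starting from the empty set and applying Lemma 6.1 at most $c$ times, we find a set of at most $4c$ vertices with $d\ge c$. Any $p$-set containing it spans at most $p-c-1$ colors. Hence $g(n,p,p-c)=n-c$.

Now let $p<4c$ and $m=\lceil n/4\rceil$. Take disjoint pairs of vertices $P_1,\dots,P_{2m}$. For $i<i'$, join $P_i$ to $P_{i'}$ in color $i$. Give the edges inside $P_{2i-1}$ and $P_{2i}$ the color $2m-1+i$. This is a Gallai-coloring of $K_{4m}$ with $3m-1$ colors.

Suppose that a $p$-set meets $a$ of the pairs, contains $f$ of them, and contains $e$ of the sets $P_{2i-1}\cup P_{2i}$. Then $p=a+f$ and $e\le\lfloor p/4\rfloor\le c-1$. The set therefore spans $a-1+f-e\ge p-c$ colors. ∎

## 7 Concluding remarks

For fixed $p\ge4$, the function $g(n,p,q)$ behaves as follows.

| Range of $q$ | $g(n,p,q)$ |
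|---|---|
| $3p/4\le q\le p-1$ | $n-p+q$ |
| $\lceil p/2\rceil+1\le q<3p/4$ | $\Theta(n)$, and at most $3n/4+O(1)$ |
| $q=q_j<q_{j-1}$ | $n^{1/j+o(1)}$ |
| $q_{j+1}<q<q_j$ with $j\ge1$ | between $\Omega(n^{1/(j+1)})$ and $O(n^{1/(j+1-\gamma)})$ |
| $2\le q\le\lceil\log_2p\rceil$ | $\Theta(\log n)$ |

Two questions about the order of growth remain. First, we do not know whether a logarithmic factor is ever needed in Theorem 1.2(3). For each $j$, this concerns only finitely many $p$. Second, we have not determined the exact exponent strictly between consecutive thresholds. Theorem 1.5 suggests that the construction of Section 3 is asymptotically optimal there.

**Conjecture 7.1.** *Theorem 1.5 holds with $y$ in place of $\varphi(y)$.*

By Lemma 3.2, it would suffice to prove this for $j=1$.
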